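\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\CReg}{\mathrm{CReg}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diva}{\mathrm{div}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}

\title{Full Welfare Extraction in Repeated Auctions\\ with Mean-Based Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
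We consider a seller who repeatedly auctions goods to several bidders, each of whom bids by a mean-based learning algorithm such as Hedge. She was known to be able to earn almost the whole optimal welfare from one such bidder, or from several whose values for a single item are i.i.d. We show that she can do so for any number of bidders with no prior at all: the valuations may be asymmetric, correlated, adversarial and combinatorial. Our algorithm adapts Drutsa's dividing transformation, which reduces a multi-bidder game to single-bidder ones. For one item and Hedge bidders its regret is $\widetilde O(T^{5/6})$, and this rate is optimal if payments above a bidder's value are not counted as revenue. For single-parameter bidders we also extract the full welfare with monotone auctions.
\end{abstract}

\section{Introduction}

In online advertising, bids are largely placed by learning algorithms, so a platform that designs a repeated auction designs it against them. Many standard learners, including Hedge, follow-the-perturbed-leader and EXP3, are \emph{mean-based}: they rarely choose a bid whose total past reward is far behind the best one. Braverman, Mao, Schneider and Weinberg~\cite{BMSW} discovered that a seller can earn almost the entire value of a single mean-based buyer. This can be far more than the revenue of the optimal static auction.

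We study the scenario with $M$ such bidders and $T$ rounds. In each round the valuations are fresh, every bidder picks one of finitely many bids, and the seller allocates goods and charges prices. Her \emph{regret} is the optimal welfare minus her revenue. The question is whether the regret can be made an arbitrarily small fraction of $T$.

Two extensions of~\cite{BMSW} are known. Deng, Schneider and Sivan~\cite{DSS} allow \emph{adversarial values}, but only \emph{one buyer}. Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ} allow \emph{many buyers}, but only one item and values drawn \emph{i.i.d.\ from one known distribution}. To our knowledge, the question was open even for two buyers with different known distributions. Rivals create two difficulties. The seller must now find out, in every round, who values the goods most. And the past rewards of each bid, which are her only means of steering a learner, now depend on what the other learners have done.

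We answer the question positively for any number of bidders, adversarial combinatorial valuations and any downward-closed feasibility constraint (Theorem~\ref{th:main}). The approach comes from Drutsa~\cite{Drutsa}, who faced a similar interference among \emph{strategic} bidders with fixed values. He removed it by pricing all bidders but one out of a round and running a separate single-buyer algorithm against each. We add:
(a)~a way to locate the current valuation of a mean-based bidder whatever his rivals do (Proposition~\ref{prop:rotate});
(b)~a variant with monotone auctions, the format of the earlier works (Theorem~\ref{th:mono}); and
(c)~a lower bound that matches our rate when overpayments are not counted (Theorem~\ref{th:lower}).

\section{Preliminaries: setup, background, and summary of results}

{\bf Setup of repeated auctions.}
There are $M$ bidders and a finite set $\B$ of $d$ bundles. An \emph{assignment} gives each bidder one bundle or nothing. The family $\F$ of feasible assignments is downward closed, that is, taking a bundle away preserves feasibility. It contains every assignment that gives one bundle to one bidder and nothing to the rest. Let $r$ be the largest number of bidders served by a feasible assignment. A single item corresponds to $d=r=1$, single-parameter environments to $d=1$, and a combinatorial auction of $n$ goods to $d=2^n-1$.

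In round $t$, bidder $m$ has a valuation $v^m_t\in[0,1]^{\B}$, and receiving nothing is worth $0$. The valuations are chosen by an adversary who may use the whole history. The seller knows nothing about them. The optimal welfare of the round is
\[
W_t:=\max_{A\in\F}\sum_m v^m_t(A^m)\le r .
\]

Each bidder has $K$ bids, called \emph{arms}. One of them is the \emph{null arm}, which is never served. Before round $t$, the seller's algorithm uses the past arms to choose a \emph{rule}. The rule maps a profile of arms $\kb$ to a lottery over $\F$ and to prices. A served bidder pays a price in $[0,2]$, and the others pay nothing. We write $x^m_t(\kb)\in[0,1]^{\B}$ for the probabilities with which bidder $m$ gets each bundle, and $p^m_t(\kb)$ for his expected payment. The played profile is $\kb_t$, and we omit it as an argument. For $d=1$, an algorithm is \emph{monotone} if the arms have a fixed order, with the null arm lowest, such that $x^m_t$ and $p^m_t$ are nondecreasing in the arm of bidder $m$ for all arms of his rivals.

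The \emph{score} of an arm $k$ for a valuation $v$ is the utility it would have earned so far:
\[
\sigma^m_t(k,v):=\sum_{s<t}\big(v\cdot x^m_s(k,\kb^{-m}_s)-p^m_s(k,\kb^{-m}_s)\big).
\]

\begin{definition}
An arm is \emph{$\Gamma$-leading} for $v$ if its score for $v$ is within $\Gamma$ of the largest one. A bidder is \emph{$(\Gamma,\phi)$-mean-based} if, in every round, he pulls an arm that is $\Gamma$-leading for his current valuation with probability at least $1-\phi$.
\end{definition}

A \emph{$\gamma$-mean-based} bidder in the sense of~\cite{BMSW} pulls each arm that is not $\gamma T$-leading with probability at most $\gamma$, where $\gamma=o(1)$. He is thus $(\Gamma,K\gamma)$-mean-based for every $\Gamma\ge\gamma T$. A \emph{Hedge bidder}~\cite{FS} with temperature $\Lambda$ pulls $k$ with probability proportional to $\exp(\sigma^m_t(k,v^m_t)/\Lambda)$, using independent randomness. He is $(\Gamma,Ke^{-\Gamma/\Lambda})$-mean-based for every $\Gamma$. The usual tuning is $\Lambda=\sqrt T$, up to logarithmic factors.

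We define the \emph{regret} and the \emph{capped regret} as
\[
\Reg:=\E\sum_{t=1}^T\Big(W_t-\sum_m p^m_t\Big),\qquad
\CReg:=\E\sum_{t=1}^T\Big(W_t-\sum_m \min\{p^m_t,\;v^m_t\cdot x^m_t\}\Big).
\]
The latter gives no credit for charging a bidder more than his value, so $\Reg\le\CReg$. All our upper bounds hold for $\CReg$.

\medskip\noindent{\bf Background on welfare extraction.}
For $M=1$, one item and i.i.d.\ values, the seller can earn a $1-\ve$ fraction of the welfare, up to $o(T)$~\cite{BMSW}. She uses many arms with staggered lives. An arm first gives the item cheaply and so becomes the leader. It then overcharges, and the learner stays with it until its lead is used up. The same guarantee holds for adversarial values with $\mathrm{poly}(1/\ve)$ arms~\cite{DSS}. It also holds for $M$ bidders whose values for one item are i.i.d.\ across bidders and rounds~\cite{CWWZ}.

The benchmark cannot be raised. If the values are independent across bidders and rounds and the bidders have no regret, then each bidder's expected utility is at least $-o(T)$, because of the null arm. Revenue is then at most the welfare plus $o(T)$.

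\medskip\noindent{\bf Summary of our results.}
We first isolate each bidder for a short period and shape his scores so that his leading arm reveals his valuation. We then preserve this shape while all bidders compete and pay almost their full values. The key is to change the price of an arm according to how often \emph{that arm would have won}. Rivals can then only change the speed at which a bidder's own single-buyer scheme runs (Section~\ref{sec:div}). This gives regret $O(r(Md\Gamma)^{1/3}T^{2/3}+rM\phi T)$, and a second scheme of the same kind gives monotone auctions (Section~\ref{sec:alg}).

\medskip\noindent{\bf Related work.}
Strategic buyers who discount the future were studied in~\cite{ARS,MM,Drutsa,HLNW}. Such buyers plan against the seller's algorithm, whereas ours only react to the past. The behavior of learning bidders in fixed auction formats is analyzed in~\cite{Feng,KN}. Exploiting a single learner in a general game is the subject of~\cite{DSS2,SV}, and learners that resist exploitation are designed in~\cite{KSS,Zhao}; see the survey~\cite{Hartline}.

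We borrow several tools. Barrage pricing, separate subalgorithms for the bidders, and the split of regret into individual and deviation parts are from~\cite{Drutsa}. Staggered arms that are first cheap and then expensive are from~\cite{BMSW}. The scores we build are those of the quadratic scoring rule~\cite{Brier}. In the monotone scheme, each arm is priced like an account with a market maker~\cite{Hanson}, and the winners are drawn by the exponential mechanism~\cite{MT}.

\section{Dividing algorithms and the $\diva$-transformation}
\label{sec:div}

{\bf Barrage pricing.}
The seller can \emph{bar} a bidder from a round by serving none of his arms. This plays the role of the barrage reserve price of~\cite{Drutsa}. The scores of a barred bidder do not change. If all his rivals are barred, his scores change exactly as in a single-buyer game.

\medskip\noindent{\bf Dividing algorithms.}
In~\cite{Drutsa}, all bidders but one are barred in every round. Our valuations change from round to round, so this could lose a constant fraction of the welfare. We therefore bar bidders only at the start.

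A \emph{dividing algorithm} begins with $M$ \emph{solo periods}. In the $m$-th one, everybody except bidder $m$ is barred. The remaining rounds are \emph{shared}. For each bidder, a \emph{subalgorithm} marks each arm as open or closed, sets its prices, and attaches to it a \emph{report} $\theta\in[0,1]^{\B}$. The null arm is always closed. Closed arms have the report $0$ and are not served in shared rounds. The state of the subalgorithm depends only on the allocations $x^m_s(k,\kb^{-m}_s)$ that this bidder's arms would have received. The seller can compute these from the observed profiles.

The following two lemmas are proved in App.~\ref{app:dec}.

\begin{lemma}\label{lem:dec}
For any algorithm, $\CReg=\E\sum_t(\dev_t+\ind_t)$, where
\[
\dev_t:=W_t-\sum_m v^m_t\cdot x^m_t\qquad\text{and}\qquad \ind_t:=\sum_m\big(v^m_t\cdot x^m_t-p^m_t\big)^+
\]
are the deviation part and the individual part. Both are nonnegative, and their sum is at most $r$.
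\end{lemma}

\begin{lemma}\label{lem:gen}
Let a dividing algorithm have $L$ solo rounds in total. Suppose that in every shared round:
\begin{enumerate}
\item[(i)] the report of any arm that is $\Gamma$-leading for $v$ is within $\ve_1$ of $v$ in every coordinate;
\item[(ii)] the expected reported welfare of the assignment is within $r\ve_2$ of its maximum over $\F$;
\item[(iii)] a served bidder pays at least his report for the bundle minus $\ve_3$.
\end{enumerate}
Then, against $(\Gamma,\phi)$-mean-based bidders,
$\CReg\le rL+r(3\ve_1+\ve_2+\ve_3)T+rM\phi T$.
\end{lemma}

Conditions (ii) and (iii) say that a shared round is close to an efficient pay-your-report auction. The difficulty is (i), because in such an auction a bidder would normally learn to shade his report.

\medskip\noindent{\bf The $\diva$-transformation.}
Fix $\Gamma\ge1$ and an integer $R\ge12$, and put
\begin{equation}\label{eq:par}
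\rho:=1/R,\qquad N:=\lceil\Gamma R\rceil,\qquad \eta:=RN,\qquad a:=12\rho .
\end{equation}
Consider the grid $\{0,1/n,\dots,1\}^{\B}$ with $n:=\lceil R\sqrt d/2\rceil$. Every valuation is within Euclidean distance $\rho$ of it. Let $\Theta$ be the set of grid points $\theta$ with $\|\theta\|\ge5\rho$, where $\|\cdot\|$ is the Euclidean norm. The arms of a bidder are the null arm and the pairs $(\theta,j)$ with $\theta\in\Theta$ and $0\le j\le\lfloor T/N\rfloor+1$.

Let $\G$ be any deterministic map from profiles of reports to feasible assignments that gives a bidder a bundle $B$ only if his report for $B$ is at least $a$. The dividing algorithm $\diva(\G)$ works as follows.

\emph{Solo period.} It has $\eta$ rounds for each bundle $B$. In these rounds, the arm $(\theta,j)$ gets $B$ with probability $\theta(B)$ at the price $\kappa\,\theta(B)/2$. Here $\kappa=1$ for $j\ge1$, and $\kappa=1-24\rho^2/\|\theta\|^2\in(0,1)$ for $j=0$.

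\emph{Shared rounds.} For each bidder and each $\theta\in\Theta$, the seller keeps a counter $c(\theta)$. It is the number of earlier shared rounds in which $\G$ would have served this bidder, had he reported $\theta$ against the actual reports of his rivals. With $j=\lfloor c(\theta)/N\rfloor$, the arm $(\theta,j)$ is \emph{old} and the arm $(\theta,j+1)$ is \emph{young}. These two are open and have the report $\theta$. All other arms $(\theta,j')$ are closed. The assignment is $\G$ applied to the reports. For a bundle $B$, a young arm pays $\theta(B)-a$ and an old arm pays $\theta(B)+a$. Both prices lie in $[0,2]$.

The next proposition is our tool for locating a valuation. It plays the role of~\cite[Prop.~1]{Drutsa}.

\begin{proposition}\label{prop:rotate}
In every shared round of $\diva(\G)$, whatever arms have been pulled before, the report $\theta$ of any arm that is $\Gamma$-leading for $v$ satisfies $\|\theta-v\|\le11\rho$.
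\end{proposition}

\begin{proof}[Proof sketch]
The solo period gives the arms of $\theta$ the score $\frac\eta2(\|v\|^2-\|v-\theta\|^2)$, which favors reports near $v$. Afterwards an arm wins at most $2N$ times, too few to destroy this shape. Its discounts and surcharges cancel by the time it closes. In the meantime they lift one of the two open arms of each report above the closed arms. The full proof is in App.~\ref{app:rotate}.
\end{proof}

The dividing structure is used twice here. Barring the rivals gives the initial scores exactly, with no knowledge of any distribution. Counting would-be wins keeps the discounts and surcharges balanced. If the arms were replaced on a fixed schedule, the rivals could let an arm win only while it is young, and it would close with a high score.

\section{The divRotate and divLadder algorithms}
\label{sec:alg}

{\bf Upper bound for general valuations.}
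Let $\G^*$ maximize the reported welfare among the feasible assignments that use only bundles reported at $a$ or more, with a fixed tie-breaking order. We call $\diva(\G^*)$ \emph{divRotate}.

\begin{theorem}\label{th:main}
Let $\Gamma\ge1$ and $T\ge12^3Md\Gamma$, and run divRotate with $R=\lceil (T/(Md\Gamma))^{1/3}\rceil$. Against any $(\Gamma,\phi)$-mean-based bidders and any valuations,
\[
\Reg\le\CReg\le 59\,r\,(Md\Gamma)^{1/3}\,T^{2/3}+rM\phi T .
\]
The number of arms is bounded by a function of $d$ and $T/\Gamma$. For $d=1$ it is at most $2T/\Gamma$.
\end{theorem}

The theorem follows from Lemma~\ref{lem:gen} and Proposition~\ref{prop:rotate}; see App.~\ref{app:main}. For one item and Hedge bidders with $\Lambda\ge1$, take $\Gamma=3\Lambda\ln T$. Then $\phi\le2/T^2$, and the regret is $O((M\Lambda\ln T)^{1/3}T^{2/3})$. For $\Lambda=\sqrt T$ this is $\widetilde O(M^{1/3}T^{5/6})$.

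\medskip\noindent{\bf Upper bound for monotone auctions.}
The algorithm divRotate is not monotone. For $d=1$ we now give a monotone one, \emph{divLadder}. We identify an assignment with its set of winners. Fix $\rho\in(0,1)$ and put
\[
\lambda:=\frac{\ln(M+1)}{\rho},\qquad K_0:=\frac{2Me^{\lambda}}{\rho^2},\qquad \eta:=\Big\lceil\frac{\rho T}{M}\Big\rceil,\qquad g:=\frac{\rho\,\eta\, e^{-\lambda}}{2}.
\]
Assume $T\ge K_0$, so that $g\ge T/K_0\ge1$. The arms are $0,1,\dots,\lfloor K_0\rfloor+1$, and $0$ is the null arm. For a given bidder $m$, the total would-be allocation of arm $k$ before round $t$ and its report are
\[
X(k):=\sum_{s<t}x^m_s(k,\kb^{-m}_s),\qquad \theta(k):=\min\{1,X(k)/\eta\}.
\]
At first only the top arm is open. Whenever the lowest open arm has $X\ge g$ at the end of a round, the next lower arm is opened. Open arms never close. Each opening takes at least $g$ rounds and $T/g\le K_0$, so the arms do not run out.

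A solo period lasts $\eta$ rounds, in which every open arm of the bidder is served surely and no closed arm is served. In a shared round, consider the feasible sets $S$ all of whose members pulled open arms. The seller draws one of them with probability proportional to $\exp(\lambda\sum_{m\in S}\theta^m)$. In all rounds, a served bidder pays his report.

Thus each arm is a first-price bid that rises as it wins. Higher arms win more often, so neighboring reports drift apart, and a bidder might be left with no report near his value. The lottery prevents this.

\begin{lemma}\label{lem:gap}
The algorithm divLadder is monotone. In every round, the reports of any two neighboring arms of a bidder differ by at most $\rho$.
\end{lemma}

\begin{proof}[Proof sketch]
The winning probability of an open arm grows no faster than $e^{\lambda\theta}$. Hence, in the coordinate $e^{-\lambda X/\eta}$, the distance between two open arms never increases. It is small when the lower arm is opened. The full proof is in App.~\ref{app:gap}.
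\end{proof}

\begin{proposition}\label{prop:ladder}
Let $\Gamma\le\rho^3T/M$. In every shared round of divLadder, whatever arms have been pulled before, the report $\theta$ of any arm that is $\Gamma$-leading for $v$ satisfies $|\theta-v|\le2\rho$.
\end{proposition}

\begin{proof}[Proof sketch]
An arm's price depends only on its own total allocation. So its score is, up to an error of~$1$, a function of that total, and this function peaks where the report equals $v$. By Lemma~\ref{lem:gap}, some arm is near the peak. The full proof is in App.~\ref{app:ladder}.
\end{proof}

\begin{theorem}\label{th:mono}
Let $d=1$, $\rho\in(0,1)$, $T\ge K_0=2M(M+1)^{1/\rho}/\rho^2$ and $\Gamma\le\rho^3T/M$. Then divLadder is monotone, has at most $K_0+2$ arms, and charges prices in $[0,1]$. Against any $(\Gamma,\phi)$-mean-based bidders and any values,
\[
\Reg\le\CReg\le 9r\rho T+rM\phi T .
\]
\end{theorem}

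The two theorems answer the question of the introduction. Theorem~\ref{th:mono} and the following corollary are proved in App.~\ref{app:mono}.

\begin{corollary}\label{cor:main}
Fix $M$, $\F$ and $\ve\in(0,1)$. There is a prior-free algorithm, with a number of arms bounded independently of $T$, whose expected revenue from $\gamma$-mean-based bidders with $\gamma=o(1)$ is at least $\E\sum_tW_t-\ve T$ for all large $T$ and all valuations. For $d=1$ it can be taken monotone.
\end{corollary}

\section{Discussion and extensions}

{\bf Other allocation rules.}
Proposition~\ref{prop:rotate} holds for every $\G$, with no incentive or monotonicity requirement on it. For example, $\G$ may run any deterministic $\alpha$-approximation algorithm for welfare, $\alpha\le1$, and then drop the bundles reported below $a$. The proof of Theorem~\ref{th:main} then gives revenue at least $\alpha\,\E\sum_tW_t$ minus the same error terms.

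\medskip\noindent{\bf Lower bound and optimality.}
For the capped regret, the exponents in Theorem~\ref{th:main} cannot be improved, even with two bidders and one item.

\begin{theorem}\label{th:lower}
Consider one item and two Hedge bidders with temperature $\Lambda\in[1,T]$. There is a joint distribution of the two values such that, when the pairs are drawn i.i.d.\ from it, every adaptive randomized algorithm with $K$ arms per bidder has
\[
\CReg\ge\tfrac1{64}\,\Lambda^{1/3}T^{2/3}-\tfrac14\,\Lambda\ln K .
\]
\end{theorem}

\begin{proof}[Proof sketch]
To tell apart two values at distance $\delta$, the seller must raise the bidders' best scores to order $\Lambda/\delta^2$, and she pays for this in individual regret. Otherwise she often serves the wrong bidder and has deviation regret of order $\delta T$. The full proof is in App.~\ref{app:lower}.
\end{proof}

So, for $\Lambda=\sqrt T$ and polynomially many arms, the minimax capped regret is $\widetilde\Theta(T^{5/6})$. We do not claim this lower bound for $\Reg$: overpayments in some rounds might offset the losses in others.

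\medskip\noindent{\bf The number of arms.}
For one item and regret $\ve T$, divRotate needs $O(M/\ve^3)$ arms, while divLadder needs $(M+1)^{O(1/\ve)}$. We do not know whether a monotone prior-free algorithm can do with polynomially many arms when $M\ge2$. For general valuations, the number of arms of divRotate is exponential in $d$.

\medskip\noindent{\bf Overbidding.}
In~\cite{BMSW,CWWZ}, each arm has a label, its nominal bid, which bounds its price. Our arms can be labeled by the largest price they ever charge, so our bidders overbid, as in the full-welfare auctions of those papers. Against monotone auctions, a bidder who never overbids can keep part of the welfare~\cite{BMSW}. We do not determine the optimal revenue from several such bidders; obstacles to doing so are described in~\cite{CWWZ}.

\section{Conclusions}

We showed that a seller can earn almost the full welfare from any number of mean-based bidders, without symmetry, independence or a prior. She isolates each bidder briefly, as in Drutsa's dividing algorithms, and then runs his prices on counters of his own would-be wins. This keeps his bids informative regardless of his rivals. The method covers combinatorial valuations, attains the optimal capped regret against two Hedge bidders up to a logarithmic factor, and has a monotone version for single-parameter environments.

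\appendix
\numberwithin{equation}{section}

\section{Omitted proofs}

\subsection{Proofs from Section~3}

\subsubsection{Proofs of Lemmas~\ref{lem:dec} and~\ref{lem:gen}}
\label{app:dec}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Apply the identity $\min\{p,w\}=w-(w-p)^+$ to each bidder. We have $\dev_t\ge0$ because the lottery is over feasible assignments. Payments and values are nonnegative, so $\dev_t+\ind_t\le W_t\le r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
By Lemma~\ref{lem:dec}, any round contributes at most $r$. This accounts for the $L$ solo rounds. It also accounts for the shared rounds in which some bidder pulls an arm that is not $\Gamma$-leading, since their expected number is at most $M\phi T$.

Take any other round. By (i), the true and reported welfare of every feasible assignment differ by at most $r\ve_1$. With (ii), this gives $\dev_t\le r(2\ve_1+\ve_2)$. By (i) and (iii), a served bidder's value exceeds his price by at most $\ve_1+\ve_3$. At most $r$ bidders are served, so $\ind_t\le r(\ve_1+\ve_3)$.
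\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:rotate}}
\label{app:rotate}

\begin{proof}
Fix a bidder, a shared round and a valuation $v$. Put $u:=N\rho$ and $b:=\eta\|v\|^2/2\ge0$. By~\eqref{eq:par},
\[
u=\eta\rho^2\ge\Gamma,\qquad aN=12u .
\]

\emph{The scores.} Consider an arm $(\theta,j)$ and write $\|v-\theta\|=z\rho$. The solo periods of the rivals contribute nothing to its score. The bidder's own solo period contributes
\[
\eta\Big(v\cdot\theta-\kappa\frac{\|\theta\|^2}{2}\Big)=b-\frac{uz^2}{2}+\begin{cases}aN,& j=0,\\ 0,& j\ge1.\end{cases}
\]
In a shared round, the arm would be served exactly when it is open and the counter $c=c(\theta)$ increases. This happens at most $N$ times while the arm is young (never, if $j=0$) and at most $N$ times while it is old. Each time, the score changes by $v(B)-\theta(B)+a$ or by $v(B)-\theta(B)-a$, respectively.

The terms $v(B)-\theta(B)$ sum to at most $2Nz\rho=2uz$ in absolute value. The terms $\pm a$, together with the initial $aN$ when $j=0$, sum to the \emph{credit} $a(N-|c-jN|)^+$. Therefore
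\begin{equation}\label{eq:score}
\Big|\,\sigma\big((\theta,j),v\big)-\Big(b-\frac{uz^2}{2}+a(N-|c-jN|)^+\Big)\Big|\le2uz .
\end{equation}
The credit is at most $12u$, and it is zero for a closed arm. The credits of the two open arms of $\theta$ sum to $aN$, so one of them is at least $6u$.

Let $\theta^*$ be a grid point nearest to $v$, so that $\|v-\theta^*\|\le\rho$.

\emph{Case 1: $\theta^*\in\Theta$.} By~\eqref{eq:score} with $z\le1$, one of the open arms of $\theta^*$ has score at least $b+u(-\frac12-2+6)=b+3.5u$. So every $\Gamma$-leading arm has score at least $b+2.5u$. The null arm has score $0\le b$. Any other closed arm has score at most $b+u(2z-z^2/2)\le b+2u$. Hence a $\Gamma$-leading arm is open. By~\eqref{eq:score}, it satisfies $-z^2/2+2z+12\ge2.5$, that is, $z\le2+\sqrt{23}<7$.

\emph{Case 2: $\theta^*\notin\Theta$.} Then $\|v\|<6\rho$ and $b<18u$. A closed arm has the report $0$, which is within $6\rho$ of $v$. A $\Gamma$-leading open arm has score at least $-u$, because the null arm has score $0$. By~\eqref{eq:score}, it satisfies $18-z^2/2+2z+12\ge-1$, that is, $z\le2+\sqrt{66}<11$.
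\end{proof}

\subsection{Proofs from Section~4}

\subsubsection{Proof of Theorem~\ref{th:main}}
\label{app:main}

\begin{proof}
We check the conditions of Lemma~\ref{lem:gen}. Condition (i) holds with $\ve_1=11\rho$ by Proposition~\ref{prop:rotate}. For (ii), take an assignment of maximal reported welfare and drop the bundles reported below $a$. The result is feasible and loses at most $ra$, so (ii) holds with $\ve_2=12\rho$. Condition (iii) holds with $\ve_3=12\rho$. Thus
\[
\CReg\le rMd\eta+57r\rho T+rM\phi T .
\]

Let $y:=(T/(Md\Gamma))^{1/3}\ge12$. Then $y\le R\le\frac{13}{12}y$. Since $\Gamma R\ge12$, also $N\le\frac{13}{12}\Gamma R$. Hence
\[
Md\eta\le\big(\tfrac{13}{12}\big)^3Md\Gamma y^2\le 2T/y,\qquad \rho T\le T/y,
\]
and $T/y=(Md\Gamma)^{1/3}T^{2/3}$. This proves the regret bound.

The number of arms is at most $1+(n+1)^d\big(T/(\Gamma R)+2\big)$, where $R\le\lceil(T/\Gamma)^{1/3}\rceil$. For $d=1$ we have $n+1\le R$, so it is at most $1+T/\Gamma+2R\le 2T/\Gamma$.
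\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}

\begin{proof}
Fix a bidder, a round and the arms of his rivals. An open arm with report $\theta$ is served with a probability $x(\theta)$ that depends on the arm only through $\theta$. In a solo period, $x\equiv1$ or $x\equiv0$. In a shared round,
\[
x(\theta)=\frac{C_1e^{\lambda\theta}}{C_1e^{\lambda\theta}+C_0},
\]
where $C_0,C_1>0$ depend only on the rivals. In all cases,
\begin{equation}\label{eq:smooth}
x(\theta)\le x(\theta')\le e^{\lambda(\theta'-\theta)}x(\theta)\qquad\text{for }\theta\le\theta'.
\end{equation}

\emph{Monotonicity.} The open arms lie above the closed ones, and closed arms have never been served. By induction on the round, $X(k)$ and $\theta(k)$ are nondecreasing in $k$. Hence so are the allocation and the expected payment $\theta\,x(\theta)$.

\emph{Gaps.} Take two neighboring open arms with totals $X\le X'$, reports $\theta\le\theta'$ and current allocations $x\le x'$. Put $h:=\lambda/\eta$, $Y:=e^{-hX}$ and $Y':=e^{-hX'}$. We claim that $Y-Y'$ does not increase in the round.

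Since $\theta'-\theta\le(X'-X)/\eta$, inequality~\eqref{eq:smooth} gives $Y'x'\le Yx$. If $x=0$, then $x'=0$ and nothing changes. Otherwise, the concavity of $x\mapsto1-e^{-hx}$ gives
\[
Y'\big(1-e^{-hx'}\big)\le \frac{Y'x'}{x}\big(1-e^{-hx}\big)\le Y\big(1-e^{-hx}\big).
\]
The left and right sides are the amounts by which $Y'$ and $Y$ decrease. This proves the claim.

When the lower arm is opened, $X=0$ and $X'<g+1\le2g$. So from then on $Y-Y'\le2hg=\lambda\rho e^{-\lambda}$. We have $e^{-\lambda\theta}=\max\{Y,e^{-\lambda}\}$, and likewise for $\theta'$. As $\theta'\le1$, it follows that
\[
\lambda e^{-\lambda}(\theta'-\theta)\le e^{-\lambda\theta}-e^{-\lambda\theta'}\le Y-Y'\le\lambda\rho e^{-\lambda}.
\]
Thus $\theta'-\theta\le\rho$. Finally, all closed arms have the report $0$, and the lowest open arm has a report below $g/\eta\le\rho$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:ladder}}
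\label{app:ladder}

\begin{proof}
Fix a bidder and an arm. Suppose that in some round its total goes from $X$ to $X+x$, and its report from $\theta$ to $\theta^+$. Its expected payment is $\theta x$, and
\[
0\le\int_X^{X+x}\min\{1,w/\eta\}\,dw-\theta x\le(\theta^+-\theta)x\le\theta^+-\theta .
\]
These errors sum to at most $1$ over all rounds. Hence an arm with total $X$ and report $\theta$ has a score between $f(X)$ and $f(X)+1$, where
\[
f(X):=\int_0^X\big(v-\min\{1,w/\eta\}\big)\,dw=\frac\eta2\big(v^2-(v-\theta)^2\big)-(1-v)(X-\eta)^+ .
\]
This includes the closed arms, for which $X=\theta=0$.

After the bidder's solo period, his top arm has the report $1$. Take the highest arm whose report is at most $v$ and less than $1$; the null arm is one candidate. The next arm has a report of at least $v$. By Lemma~\ref{lem:gap}, the chosen arm therefore has a report within $\rho$ of $v$. It also has $X<\eta$, so its score is at least $\frac\eta2(v^2-\rho^2)$.

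Consequently, the report $\theta$ of any $\Gamma$-leading arm satisfies
\[
\frac\eta2(v-\theta)^2\le\frac\eta2\rho^2+\Gamma+1 .
\]
Now $\eta\rho^2\ge\rho^3T/M\ge\Gamma$. Since $T\ge K_0$, also $\eta\rho^2\ge2\rho\,2^{1/\rho}\ge2$. The right side is thus at most $2\eta\rho^2$, which gives $|v-\theta|\le2\rho$.
\end{proof}

\subsubsection{Proofs of Theorem~\ref{th:mono} and Corollary~\ref{cor:main}}
\label{app:mono}

\begin{proof}[Proof of Theorem~\ref{th:mono}]
Monotonicity is part of Lemma~\ref{lem:gap}, and the bounds on the prices and the number of arms hold by construction. In Lemma~\ref{lem:gen}, condition (i) holds with $\ve_1=2\rho$ by Proposition~\ref{prop:ladder}, and (iii) holds with $\ve_3=0$.

For (ii), let $w(S)$ be the reported welfare of $S$, and let $\mathcal H$ be the entropy of the lottery. Then
\[
\E\,w(S)+\frac{\mathcal H}{\lambda}=\frac1\lambda\ln\sum_Se^{\lambda w(S)}\ge\max_Sw(S),
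\]
where $S$ ranges over the sets in the lottery. This maximum equals the maximum over $\F$, because closed arms report $0$ and $\F$ is downward closed. Since $\mathcal H\le\ln|\F|\le r\ln(M+1)$, condition (ii) holds with $\ve_2=\rho$.

The number of solo rounds is $L=M\eta\le\rho T+M\le2\rho T$. Lemma~\ref{lem:gen} now gives the bound $2r\rho T+7r\rho T+rM\phi T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{th:main} with $\Gamma=(\ve/(60r))^3\,T/(Md)$. For the monotone version, apply Theorem~\ref{th:mono} with $\rho=\ve/(10r)$ and $\Gamma=\rho^3T/M$. In both cases $\Gamma/T$ is a constant and $K$ is bounded. For large $T$ we have $\gamma T\le\Gamma$, so the bidders are $(\Gamma,K\gamma)$-mean-based. The regret is then at most $\frac{59}{60}\ve T+rMK\gamma T$, which is at most $\ve T$ for large $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower} from Section~5}
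\label{app:lower}

\begin{proof}
Put $y:=(T/\Lambda)^{1/3}\ge1$, $n:=\lceil y\rceil\le2y$, $\delta:=1/(2n)$ and $H:=\Lambda/(16\delta^2)$.

\emph{The values.} In each round, draw $j$ uniformly from $\{0,\dots,n-1\}$. Give the values $j\delta$ and $(j+1)\delta$ to the two bidders in a uniformly random order. Then, independently for each bidder, \emph{replace} his value by $1$ with probability $1/2$. The seller's rule for the round is independent of these draws.

Let $\mu^m_{t,v}$ be the distribution of the arm of bidder $m$ in round $t$ when his value is $v$, and let
\[
\Phi^m_t(v):=\Lambda\ln\sum_k\exp\big(\sigma^m_t(k,v)/\Lambda\big).
\]
Each score is affine in $v$, with a slope $X(k)\ge0$. So $\Phi^m_t$ is convex, and its derivative at $v$ is the mean of $X(k)$ under $\mu^m_{t,v}$, which is nonnegative. Also $\Phi^m_t\ge0$, because of the null arm, and $\Phi^m_1=\Lambda\ln K$.

\emph{Case 1: $\E\,\Phi^m_t(1)>H$ for some $m$ and some $t\le T$.} Let
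\[
G_s(k):=\big(x^m_s(k,\kb^{-m}_s)-p^m_s(k,\kb^{-m}_s)\big)^+\in[0,1].
\]
We use $\ln w\le w-1$, and $e^w-1\le2w$ on $[0,1]$. Since $\Lambda\ge1$, they give
\[
\Phi^m_{s+1}(1)-\Phi^m_s(1)\le\Lambda\ln\sum_k\mu^m_{s,1}(k)\,e^{G_s(k)/\Lambda}\le2\sum_k\mu^m_{s,1}(k)\,G_s(k).
\]
The replacement of bidder $m$'s value in round $s$ has probability $1/2$. It is independent of the history, the rule and the rival's arm. On this event his arm is drawn from $\mu^m_{s,1}$, and $\ind_s\ge G_s(k^m_s)$. Therefore
\[
\E\,\ind_s\ge\tfrac14\,\E\big[\Phi^m_{s+1}(1)-\Phi^m_s(1)\big].
\]
Summing over $s<t$ and using Lemma~\ref{lem:dec},
\[
\CReg\ge\frac{H-\Lambda\ln K}{4}=\frac{\Lambda n^2}{16}-\frac{\Lambda\ln K}{4}\ge\frac{T}{16y}-\frac{\Lambda\ln K}{4}.
\]

\emph{Case 2: $\E\,\Phi^m_t(1)\le H$ for both $m$ and all $t\le T$.} Fix $t$ and condition on the history and the rule. Write $\Phi=\Phi^m_t$ and $\mu_v=\mu^m_{t,v}$. The ratio $\mu_{v+\delta}(k)/\mu_v(k)$ is proportional to $e^{\delta X(k)/\Lambda}$, so
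\[
\KL(\mu_v\|\mu_{v+\delta})+\KL(\mu_{v+\delta}\|\mu_v)=\frac\delta\Lambda\big(\Phi'(v+\delta)-\Phi'(v)\big).
\]
By convexity and nonnegativity, $\Phi'(1/2)\le2\Phi(1)$. Averaging over $v=j\delta$ and telescoping, the left side has mean at most $4\delta^2\Phi(1)/\Lambda$.

Given $j$, and given that no value is replaced, let $P_j$ be the law of the arm profile when bidder~2 has the higher value. Let $Q_j$ be its law when bidder~1 has the higher value. Both are product measures, so their divergence is the sum of the two bidders' divergences. Taking the expectation over $j$ and the history,
\[
\E\,\KL(P_j\|Q_j)\le 8\delta^2H/\Lambda=\tfrac12 .
\]
Pinsker's inequality $\TV\le\sqrt{\KL/2}$ (see~\cite{Tsy}) and Jensen's inequality give $\E\,\TV(P_j,Q_j)\le1/2$.

Let $q(\kb)$ be the probability that the rule serves bidder~2. If bidder~2 has the higher value, then $\dev_t\ge\delta(1-q)$. If bidder~1 has it, then $\dev_t\ge\delta q$. Averaged over the two orders, $\dev_t$ is therefore at least
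\[
\frac\delta2\big(1-\E_{P_j}q+\E_{Q_j}q\big)\ge\frac\delta2\big(1-\TV(P_j,Q_j)\big).
\]
No value is replaced with probability $1/4$, so $\E\,\dev_t\ge\delta/16$. By Lemma~\ref{lem:dec},
\[
\CReg\ge\frac{\delta T}{16}\ge\frac{T}{64y}.
\]

Since $T/y=\Lambda^{1/3}T^{2/3}$, both cases give the claimed bound.
\end{proof}

\end{document}
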